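\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Ln}{\mbox{\upshape\L}_n}
\newcommand{\PDL}{\mathsf{PDL}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\ext}[1]{\|#1\|}
\newcommand{\case}[1]{\smallskip\noindent\emph{#1.}}

\title[A short completeness proof for finitely-valued PDL]
{A short proof of completeness for finitely-valued
{\L}ukasiewicz propositional dynamic logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Teheux proved that the $(n+1)$-valued propositional dynamic logic $\PDL_n$,
with tests and iteration, is complete for its Kripke semantics. We prove this
from the axioms, using two short propositional lemmas and one structural
induction. Every finite set of formulas defines a finite Kripke model, and we
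show that each formula is evaluated correctly once the set is large enough.
The proof needs no Fischer--Ladner closure, no non-standard models, no theory
of MV-algebras and no earlier completeness theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Known proofs}
Teheux \cite[Theorem 5.13 of the arXiv version]{Teheux} proved the
completeness of $\PDL_n$ for all $n\ge1$. His proof, the only one we know of
for this system, follows \cite{HKT} and has three stages.
\begin{enumerate}
\item A canonical model, with a relation for every program, is built from the
maximal filters of the Lindenbaum MV-algebra.
\item This is shown to be a non-standard model of $\PDL_n$. The identity
$R_{\alpha;\beta}=R_\alpha\circ R_\beta$ requires the construction of an
intermediate maximal filter. That construction uses modal laws obtained from
the completeness theorem of Hansoul and Teheux \cite{HT}.
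\item The non-standard model is filtered through the Fischer--Ladner closure
\cite{FL}. A filtration lemma is proved by a mutual induction over that
closure.
\end{enumerate}

For $n=1$, which is classical PDL, the standard short proof is that of Kozen
and Parikh \cite{KP}; see also Pratt's algebraic proof \cite{Pratt}. Kozen and
Parikh avoid non-standard models. They use the Fischer--Ladner closure, its
finiteness, and three inductive lemmas about its atoms. Later work on related
graded systems also uses canonical constructions and adapted Fischer--Ladner
closures \cite{Sedlar,MP}. One can translate finitely-valued modal formulas
into two-valued ones \cite{BCN}, but a proof along those lines would need the
classical completeness theorem as well as a translation of derivations.

\subsection*{What is new}
The theorem is Teheux's. The contribution is a simpler proof, based on two
changes.

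First, we do not choose a closed set of formulas in advance. We build a model
from an \emph{arbitrary} finite set $F$ and prove statements of the form ``for
all sufficiently large $F$''. Each step of the proof may then add finitely many
formulas to $F$. There is no closure to define, no finiteness lemma to prove,
and no need to justify an induction that passes from $[\alpha^*]\varphi$ to the
longer formula $[\alpha][\alpha^*]\varphi$. Induction on the grammar suffices.
Even for $n=1$, this removes an ingredient of the Kozen--Parikh proof.

Second, the argument for programs asks only whether a formula has value $1$,
and it defines no canonical relation for any compound program. Stage (2)
disappears, and composition becomes a chain of inclusions. The intermediate
truth values are recovered by applying the same two-valued statement to $n$
threshold formulas.

The whole completeness proof is in Sections \ref{sec:lemmas} and
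\ref{sec:proof}. Its only external input is the compactness of a product of
finite discrete spaces.

\subsection*{Borrowed ideas}
Using the formula that describes a reachable set as a loop invariant is the
classical idea of \cite{KP}, also used in \cite{HKT,Teheux}. Our atomic
relations are those of the largest filtration in modal logic. Threshold
formulas go back to Ostermann \cite{Ost} and are central in \cite{HT,Teheux}.
Lemma \ref{lem:lind} is a standard Lindenbaum lemma. The freedom to filter
through a larger set than the one of interest is exploited, for two-valued
test-free logics, by Kikot, Shapirovsky and Zolin \cite{KSZ}, who trace it to
Shehtman.

\section{The theorem}

Fix $n\ge1$ and let $\Ln=\{0,\frac1n,\dots,1\}$, with $\neg x=1-x$ and
$x\to y=\min(1,1-x+y)$. Formulas and programs are built from a countably
infinite set of variables $p$ and a nonempty set of atomic programs $a$:
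\[
\varphi::=p\mid 0\mid\neg\varphi\mid\varphi\to\varphi\mid[\alpha]\varphi,
\qquad
\alpha::=a\mid\varphi?\mid\alpha;\alpha\mid\alpha\cup\alpha\mid\alpha^*.
\]
The usual abbreviations $\vee,\wedge,\oplus,\odot,\leftrightarrow$ have the
values $\max(x,y)$, $\min(x,y)$, $\min(1,x+y)$, $\max(0,x+y-1)$ and $1-|x-y|$.
We write $\varphi^n$ for $\varphi\odot\dots\odot\varphi$ with $n$ factors. On
$\Ln$ we have $x^n=1$ if $x=1$, and $x^n=0$ otherwise.

A \emph{model} consists of a nonempty set $W$, relations
$R_a\subseteq W\times W$ and values $\Val(w,p)\in\Ln$. The connectives
$0,\neg,\to$ are evaluated pointwise, and
\[
\Val(w,[\alpha]\varphi)=\min\{\Val(w',\varphi): w\,R_\alpha\,w'\},
\qquad \min\emptyset=1.
\]
Here $R_{\varphi?}=\{(w,w):\Val(w,\varphi)=1\}$, and the operations
$;$, $\cup$, $^*$ are interpreted by composition, union and reflexive
transitive closure. A formula is \emph{valid} if it has value $1$ at every
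world of every model.

The \emph{theorems} of $\PDL_n$ are generated by modus ponens and
necessitation (from $\varphi$ infer $[\alpha]\varphi$) from the substitution
instances of the propositional tautologies of $\Ln$ and the following schemes:
\begin{align*}
&[\alpha](\varphi\to\psi)\to([\alpha]\varphi\to[\alpha]\psi),\tag{K}\\
&[\alpha](\varphi\star\varphi)\leftrightarrow
 ([\alpha]\varphi\star[\alpha]\varphi)
 \qquad\text{for }\star\in\{\oplus,\odot\},\tag{Com}\\
&[\alpha\cup\beta]\varphi\leftrightarrow
 ([\alpha]\varphi\wedge[\beta]\varphi),\tag{Choice}\\
&[\alpha;\beta]\varphi\leftrightarrow[\alpha][\beta]\varphi,\tag{Seq}\\
&[\psi?]\varphi\leftrightarrow(\neg(\psi^n)\vee\varphi),\tag{Test}\\
&[\alpha^*]\varphi\leftrightarrow
 (\varphi\wedge[\alpha][\alpha^*]\varphi),\tag{Fix}\\
&[\alpha^*]\varphi\to[\alpha^*][\alpha^*]\varphi,\tag{Tr}\\
&\bigl(\varphi\wedge[\alpha^*]((\varphi\to[\alpha]\varphi)^n)\bigr)
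 \to[\alpha^*]\varphi.\tag{Ind}
\end{align*}
This is the system of \cite[Definition 4.1]{Teheux}, written with schemes in
place of the rule of uniform substitution.

\begin{theorem}[Teheux]\label{thm:main}
A formula is a theorem of $\PDL_n$ if and only if it is valid. Every
non-theorem has value less than $1$ at some world of a finite model.
\end{theorem}

Soundness is a direct check. The rules preserve validity. For (K), if
$[\alpha](\varphi\to\psi)$ and $[\alpha]\varphi$ have values $x$ and $y$, then
$\psi$ has value at least $x+y-1$ at every $\alpha$-successor. (Com) holds
because nondecreasing maps that fix $1$ commute with minima. For (Ind), the
second conjunct has value $0$ or $1$. If it has value $1$ at $w$, then the
value of $\varphi$ never decreases along an $R_\alpha$-path from $w$. The other
schemes follow at once from the definition of the relations. We now prove
completeness.

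\section{Two propositional lemmas}\label{sec:lemmas}

A \emph{valuation} is a map $u$ from formulas to $\Ln$ that respects $0$,
$\neg$ and $\to$. Its values on variables and on formulas $[\alpha]\varphi$ are
arbitrary. We say that $u$ \emph{satisfies} $\varphi$, and write
$u\models\varphi$, if $u(\varphi)=1$.

\begin{lemma}\label{lem:lind}
Let $\Gamma$ be a set of formulas that contains all theorems and is closed
under modus ponens. If $\varphi\notin\Gamma$, then some valuation satisfies
every member of $\Gamma$ but not $\varphi$.
\end{lemma}

\begin{proof}
The valuations form a product of copies of $\Ln$. This space is compact, and
each condition $u\models\psi$ defines a clopen set. So if there is no such
valuation, there are finitely many members of $\Gamma$ such that every
valuation satisfying them satisfies $\varphi$. List each of them $n$ times, as
$\gamma_1,\dots,\gamma_m$. Under any valuation $u$, the formula
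$\gamma_1\to(\gamma_2\to\cdots(\gamma_m\to\varphi)\cdots)$ has value
\[
\min\Bigl(1,\ u(\varphi)+\sum_i\bigl(1-u(\gamma_i)\bigr)\Bigr)=1.
\]
It is therefore an instance of a tautology, and modus ponens gives
$\varphi\in\Gamma$.
\end{proof}

From now on, $r$ ranges over $\Ln\setminus\{0\}$.

\begin{lemma}\label{lem:thr}
For each $r$ there is a composite $\tau_r$ of the maps $x\mapsto x\oplus x$
and $x\mapsto x\odot x$ such that, on $\Ln$, $\tau_r(x)=1$ if and only if
$x\ge r$.
\end{lemma}

\begin{proof}
Start with the pair $(x,y)=(r-\frac1n,r)$. If $y<\frac12$, apply the first map
to both entries. If $x\ge\frac12$, apply the second. Either step doubles $y-x$,
so after finitely many steps $x<\frac12\le y$. One more application of the
first map gives $x<1=y$. The resulting composite is nondecreasing, so it has
the stated property.
\end{proof}

We also read $\tau_r$ as an operation on formulas. A \emph{state} is a
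valuation that satisfies all theorems; from now on $u$ and $v$ denote states.
A state gives equal values to the two sides of each biconditional axiom.
Repeated use of (Com) thus gives
$u([\alpha]\tau_r\varphi)=\tau_r(u([\alpha]\varphi))$, and hence
\begin{equation}\label{eq:thr}
u([\alpha]\varphi)\ge r\iff u\models[\alpha]\tau_r\varphi.
\end{equation}
By Lemma \ref{lem:lind}, applied to the set of theorems,
\begin{equation}\label{eq:thm}
\text{a formula satisfied by every state is a theorem.}
\end{equation}
In particular states exist, since $0$ is not a theorem. Let $\ext\varphi$ be
the set of states that satisfy~$\varphi$.

\section{Completeness}\label{sec:proof}

Let $F$ be any finite set of formulas. For a state $u$, put
$\bar u=\{\theta\in F:u\models\theta\}$. Define a finite model $M_F$ whose
worlds are the sets $\bar u$, by
\begin{gather*}
s\,R_a\,t\iff\text{for all $\theta\in F$, if $[a]\theta\in s$ then
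$\theta\in t$},\\
\Val(s,p)=\max\{u(p):\bar u=s\}.
\end{gather*}
This is an ordinary model, so $R_\alpha$ and $\Val(s,\varphi)$ are defined for
all programs and formulas. For a set $X$ of states, let
\[
\Box_\alpha X=\{u:\text{every $v$ with $\bar u\,R_\alpha\,\bar v$ belongs to
$X$}\}.
\]
The operator $\Box_\alpha$ is monotone. It depends on $F$, whereas the sets
$\ext\theta$ do not.

Say that a statement about $F$ holds \emph{eventually} if there is a finite
$F_0$ such that it holds for every finite $F\supseteq F_0$. For instance,
$\theta\in F$ holds eventually. If finitely many statements hold eventually,
so does their conjunction.

\begin{proposition}\label{prop:main}
The following hold for every formula $\varphi$ and every program $\alpha$.
\begin{itemize}
\item[(T)] Eventually, $\Val(\bar u,\varphi)=u(\varphi)$ for all states $u$.
\item[(A)] Eventually, for all formulas $\theta$,\quad
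$\Box_\alpha\ext\theta\subseteq\ext{[\alpha]\theta}$.
\item[(B)] For each formula $\theta$, eventually\quad
$\ext{[\alpha]\theta}\subseteq\Box_\alpha\ext\theta$.
\end{itemize}
\end{proposition}

The order of quantifiers matters. In (B), the set $F_0$ may depend on $\theta$.
In (A) it does not, so (A) can be applied to a formula constructed from $M_F$
itself.

\begin{proof}
We use simultaneous structural induction on $\varphi$ and $\alpha$. The formula
$\theta$ plays no part in the induction: the hypothesis for a subprogram is
available for every $\theta$.

\case{Variables and connectives}
If $F$ contains the $n$ formulas $\tau_rp$, then $\bar u$ determines $u(p)$.
This gives (T) for $p$. The cases $0$, $\neg$ and $\to$ are immediate, since
both sides of (T) respect these connectives.

\case{The formula $[\alpha]\varphi$}
By the induction hypothesis, eventually the equality in (T) holds for
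$\varphi$, and $\ext{[\alpha]\tau_r\varphi}=\Box_\alpha\ext{\tau_r\varphi}$ for
each of the $n$ values of $r$. Then, by \eqref{eq:thr},
\begin{align*}
u([\alpha]\varphi)\ge r
&\iff u\in\Box_\alpha\ext{\tau_r\varphi}\\
&\iff v(\varphi)\ge r\text{ whenever }\bar u\,R_\alpha\,\bar v\\
&\iff\Val(\bar u,[\alpha]\varphi)\ge r.
\end{align*}
This holds for every $r$, so the two values are equal.

\case{The program $a$}
For (A), let $F$ be arbitrary and suppose $u\not\models[a]\theta$. The set
$\Gamma=\{\psi:u\models[a]\psi\}$ contains all theorems by necessitation, is
closed under modus ponens by (K), and omits $\theta$. Lemma \ref{lem:lind}
gives a state $v$ that satisfies $\Gamma$ but not $\theta$. Then
$\bar u\,R_a\,\bar v$, so $u\notin\Box_a\ext\theta$. The inclusion in (B) holds
by the definition of $R_a$ as soon as $\theta,[a]\theta\in F$.

\case{The program $\varphi?$}
By (T) for $\varphi$, eventually $\bar u\,R_{\varphi?}\,\bar v$ holds exactly
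when $u\models\varphi$ and $\bar v=\bar u$. By (Test),
$u\models[\varphi?]\theta$ holds exactly when $u\not\models\varphi$ or
$u\models\theta$. Taking $v=u$ gives (A). If also $\theta\in F$, then states
with $\bar v=\bar u$ agree on whether they satisfy $\theta$, which gives (B).

\case{The program $\alpha\cup\beta$}
We have $\Box_{\alpha\cup\beta}X=\Box_\alpha X\cap\Box_\beta X$, and (Choice)
gives $\ext{[\alpha\cup\beta]\theta}=\ext{[\alpha]\theta}\cap
\ext{[\beta]\theta}$. So (A) and (B) are inherited from $\alpha$ and $\beta$.

\case{The program $\alpha;\beta$}
Every world has the form $\bar v$, so
$\Box_{\alpha;\beta}=\Box_\alpha\Box_\beta$. By (A) for $\beta$ and $\alpha$,
and by (Seq), eventually we have, for all $\theta$,
\[
\Box_\alpha\Box_\beta\ext\theta
\subseteq\Box_\alpha\ext{[\beta]\theta}
\subseteq\ext{[\alpha][\beta]\theta}
=\ext{[\alpha;\beta]\theta}.
\]
For a fixed $\theta$, the two reverse inclusions hold eventually, by (B) for
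$\beta$ at $\theta$ and (B) for $\alpha$ at $[\beta]\theta$.

\case{The program $\alpha^*$}
For (B), put $\psi=[\alpha^*]\theta$. By (Fix),
$\ext\psi\subseteq\ext\theta\cap\ext{[\alpha]\psi}$. By (B) for $\alpha$ at
$\psi$, eventually $\ext\psi\subseteq\Box_\alpha\ext\psi$ and $\psi\in F$. Then
$\psi\in s$ and $s\,R_\alpha\,t$ imply $\psi\in t$. So if $u\models\psi$ and
$\bar u\,R_{\alpha^*}\,\bar v$, then $v\models\psi$, and hence
$v\models\theta$.

For (A), take any $F$ for which the inclusion in (A) holds for $\alpha$ and all
formulas. Let $\theta$ be arbitrary and let $u\in\Box_{\alpha^*}\ext\theta$.
Describe the worlds reachable from $\bar u$ by the formula
\[
\chi=\bigvee_{t\,:\,\bar uR_{\alpha^*}t}\
\Bigl(\ \bigwedge_{\rho\in t}\rho^n\ \wedge
\bigwedge_{\rho\in F\setminus t}\neg(\rho^n)\Bigr),
\]
where an empty conjunction is $\neg0$. Then $v(\chi)=1$ if
$\bar u\,R_{\alpha^*}\,\bar v$, and $v(\chi)=0$ otherwise. Consequently
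\[
u\in\ext\chi\subseteq\ext\theta
\qquad\text{and}\qquad
\ext\chi\subseteq\Box_\alpha\ext\chi\subseteq\ext{[\alpha]\chi},
\]
the last inclusion by the choice of $F$. Since $\chi$ takes only the values $0$
and $1$, every state satisfies $(\chi\to[\alpha]\chi)^n$ and $\chi\to\theta$.
By \eqref{eq:thm} both are theorems. By necessitation, $u$ satisfies
$[\alpha^*]((\chi\to[\alpha]\chi)^n)$ and $[\alpha^*](\chi\to\theta)$. Now
(Ind) gives $u\models[\alpha^*]\chi$, and (K) gives
$u\models[\alpha^*]\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\varphi$ is not a theorem, then by \eqref{eq:thm} some state $u$ has
$u(\varphi)<1$. By (T), for a large enough finite $F$ we have
$\Val(\bar u,\varphi)=u(\varphi)<1$ in $M_F$.
\end{proof}

\section{Two by-products}

\subsection*{Redundant axioms}
The proof uses neither (Tr) nor the right-to-left half of (Fix). It applies
verbatim to the system without them, so both are derivable from the remaining
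axioms.

\subsection*{Model size}
Leaving $F$ unspecified does not lose the exponential model bound. Unwind the
proof of (T) for a formula of length $\ell$. The formulas it puts into $F$ come
in families
\[
\{[\beta_1]\cdots[\beta_k]\tau_r\psi: r\in\Ln\setminus\{0\}\},\qquad k\ge0.
\]
Each occurrence of an atomic program contributes two families, and each
occurrence of a variable, a test or a star contributes one. By (Com), the
single value $u([\beta_1]\cdots[\beta_k]\psi)$ determines which members of a
family a state $u$ satisfies. For this $F$, the model $M_F$ therefore has at
most $(n+1)^{2\ell}$ worlds. By soundness, the values at any world of any model
form a state. So by (T), every value that the formula takes in some model is
taken in $M_F$. Hence validity and satisfiability are decidable, as in
\cite{Teheux}.

\end{document}
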